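\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\AMP}{\mathcal{A}^{\mathrm{mp}}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\carry}[1]{\xrightarrow{\,#1\,}}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Drift}{Drift}
\DeclareMathOperator{\Order}{Order}

\begin{document}

\title[A short proof of the drift criterion]{A short proof of the drift criterion for order patterns of interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A measure preserving map of $[0,1]$ whose orbits are almost all infinite determines a
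distribution on permutations of length $n$, by recording the relative order of $n$
successive iterates of a random point.  Abrams, Babson, Landau, Landau and Pommersheim
proved that these distributions form a dense union of open faces of a flow polytope,
and that a face occurs exactly when its subgraph is \emph{driftless}.

We give a short, self-contained proof of the whole theorem.  We let paths act on tuples
of real numbers, and show by counting the entries below a threshold that a driftless
subgraph contains a loop which carries every tuple with a given pattern to every other.
This replaces the analysis of the posets of paths in the original proof.
\end{abstract}

\maketitle

Much can be learned about a map $f$ of the interval $I=[0,1]$ from the relative order
of the points
$$x,\ f(x),\ \dots,\ f^{n-1}(x).$$
For instance, C.~Bandt, G.~Keller and B.~Pompe \cite{bkp} recovered the entropy of a
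piecewise monotone map from these \emph{order patterns}.  Let $\AMP$ be the class of maps
$f:I\to I$ that preserve Lebesgue measure and for which almost every orbit is infinite.
For $f\in\AMP$ and a uniformly random $x$, the order pattern is a random element of $S_n$,
and we call its distribution $\bmu_n(f)$.

A.~Abrams, E.~Babson, H.~Landau, Z.~Landau and J.~Pommersheim \cite{abllp} determined the
set $\bmu_n(\AMP)$.  It lies in the polytope $P_n$ of flows on a digraph whose edges are
the elements of $S_n$, but it is not all of $P_n$.  Some collections of patterns force a
coordinate to move in the same direction each time the orbit returns to a certain vertex,
and a measure preserving map cannot behave in this way.  This obstruction is called
\emph{drift}.  The main theorem of \cite{abllp}, stated below as Theorem~\ref{main}, says
that $\bmu_n(\AMP)$ is the union of the open faces of $P_n$ without drift, and that this
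union is dense.  Our purpose is to prove it more simply.

The digraph goes back to work of F.~Chung, P.~Diaconis and R.~Graham \cite{cdg} on
universal cycles, where one already meets the problem of realizing a loop by a periodic
sequence.  More recently, J.~Borga and R.~Penaguiao \cite{bp} showed that every point of
$P_n$ comes from a shift-invariant random total order, and Bandt \cite{bandt} proved a
similar extension theorem.  Those orders need not come from stationary real values, so
drift does not obstruct them.  We know of no earlier proof of the drift criterion other
than that of \cite{abllp}.

The hard direction is to construct maps when there is no drift.  We regard a path as a way
of passing from one $(n-1)$-tuple of real numbers to another, and we use the freedom to
distort the real line by an increasing bijection.  In the absence of drift, the entries of
a tuple can then be pushed over any threshold, one at a time.  Going up in this way and
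coming back down gives a \emph{reset loop}, which carries any tuple with a given pattern to
any other.  Any loop followed by a reset loop is therefore realized by a periodic sequence,
and a periodic sequence gives an interval exchange.

This argument dispenses with the lifts between digraphs, the monotonic chains in the poset
of a path, the functions $\mathrm{Max}$ and $\mathrm{Min}$ with their composition law, and
the lemmas on products and cyclic permutations of driftless loops, which occupy
Sections~2--4 of \cite{abllp}.  Disconnected subgraphs need no separate treatment, and in
the other direction Poincar\'e recurrence takes the place of the construction of a measure
preserving return map.  We use no result of \cite{abllp}, but we keep its definitions and
several of its ideas.  These are block sums, the concatenation of loops which each defeat
one drift \cite[Proposition~4.10]{abllp}, the twisted cyclic permutation of subintervals
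\cite[Lemma~5.10]{abllp}, and the final approximation of a loop $\beta$ by loops
$\beta^N\g$.

Section~\ref{generalities} fixes notation.  Section~\ref{driftsec} defines drift and
constructs reset loops.  In Section~\ref{mainsec} we state and prove the theorem, and
Section~\ref{questions} records a question left by the proof.

\section{Generalities}\label{generalities}

Throughout, $n\geq2$ is fixed, $k=n-1$, and $[m]=\{1,\dots,m\}$.

\subsection*{Order patterns}
For distinct reals $z_1,\dots,z_m$, let $\Order(z_1,\dots,z_m)\in S_m$ be the permutation
sending $i$ to the rank of $z_i$, the smallest entry having rank $1$.  Whenever we say
that a tuple has a certain pattern, we mean in particular that its entries are distinct.
For $f\in\AMP$ put $\bs_m^f(x)=\Order(x,f(x),\dots,f^{m-1}(x))$.  This is defined almost
everywhere, and $\bmu_m(f)$ is its distribution under Lebesgue measure.

\subsection*{Digraphs}
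The \emph{permutation digraph} $G=G_{n-1}$ has vertex set $S_k$ and edge set $S_n$.  The
edge $e$ runs from $\Order(e(1),\dots,e(k))$ to $\Order(e(2),\dots,e(n))$.  A \emph{path}
of length $\ell\geq1$ is a sequence of edges $(e_1,\dots,e_\ell)$, repetitions allowed,
each starting where the previous one ends.  It is a \emph{loop at $v$} if it starts and
ends at $v$.  A \emph{face subgraph} is a nonempty union of loops.

\subsection*{The flow polytope}
A \emph{flow} is a probability distribution on the edges of $G$ for which the mass entering
each vertex equals the mass leaving it.  The flows form a polytope $P_n$.  It contains
$\bmu_n(\AMP)$, because the edge $\bs_n^f(x)$ runs from $\bs_k^f(x)$ to $\bs_k^f(f(x))$,
and these two vertices have the same distribution.

A loop $\beta$ gives a flow $[\beta]$, which assigns to each edge its relative frequency
in $\beta$.  Every flow is a convex combination of flows $[\beta]$ with $\beta$ in its
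support: follow edges of positive mass until a vertex repeats, subtract as large a multiple
of the resulting loop as possible, and continue with the smaller support.  Hence the
supports of flows are exactly the face subgraphs.

The only inequalities defining $P_n$ say that the masses are nonnegative.  So the nonempty
faces of $P_n$ are the sets $F_H$ of flows supported in a face subgraph $H$, and the
\emph{open face} $\Int(F_H)$, that is, the relative interior of $F_H$, consists of the flows
with support equal to $H$.

\subsection*{Convexity}
Given $f,g\in\AMP$ and $0<t<1$, place a rescaled copy of $f$ on $[0,t]$ and one of $g$ on
$[t,1]$, choosing either value at $t$.  This \emph{block sum} belongs to $\AMP$ and has
distribution $t\bmu_n(f)+(1-t)\bmu_n(g)$.  Thus $\bmu_n(\AMP)$ is convex.

\section{Drift}\label{driftsec}

\subsection*{Realizations}
For a vertex $v$, let $C_v\subset\R^k$ be the set of tuples with pattern $v$.  A
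\emph{realization} of a path $p=(e_1,\dots,e_\ell)$ is a real sequence
$z_1,\dots,z_{\ell+k}$ with
$$\Order(z_i,\dots,z_{i+k})=e_i\qquad(1\leq i\leq\ell).$$
Entries more than $k$ places apart are allowed to be equal.  We say that $p$ \emph{carries}
$a$ to $b$, and write $a\carry{p}b$, if some realization of $p$ begins with the $k$-tuple
$a$ and ends with the $k$-tuple $b$.  This relation obeys three rules.
\begin{enumerate}
\item[(R1)] If $p$ starts at $v$ and $a\in C_v$, then $a\carry{p}b$ for some $b$.
Indeed, append entries one at a time, placing each among the preceding $k$ as the next
edge prescribes.
\item[(R2)] If $a\carry{p}b$ and $b\carry{q}c$, then $a\carry{pq}c$.  Indeed, overlap the
two realizations along $b$; any $k+1$ consecutive entries lie within one of them.
\item[(R3)] If $a\carry{p}b$, then $\phi(a)\carry{p}\phi(b)$ for every increasing bijection
$\phi:\R\to\R$, applied entrywise.
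\end{enumerate}
When using (R3), recall that any strictly increasing map between finite sets of reals
extends to such a $\phi$.

\subsection*{Drift of a loop}
Each edge $e_i$ of $p$ orders the indices $i,\dots,i+k$, by declaring
$i-1+r\prec i-1+s$ when $e_i(r)<e_i(s)$.  Extend $\prec$ to $[\ell+k]$ by transitivity.
A sequence $z$ realizes $p$ exactly when $z_r<z_s$ for all $r\prec s$.  Realizations exist
by (R1), so $\prec$ is a strict partial order.  This is the poset $Q_p$ of \cite{abllp},
and the following is the definition of drift given there.

\begin{dfn}
Let $\g$ be a loop of length $\ell$ and let $j\in[k]$.  Then $\Drift_\g(j)$ is $+$ if
$j\prec\ell+j$, is $-$ if $\ell+j\prec j$, and is $0$ otherwise.  A face subgraph $H$
\emph{drifts} if, for some vertex $v$ of $H$, some $j\in[k]$ and some sign
$\epsilon\in\{+,-\}$, all loops $\g$ at $v$ in $H$ have $\Drift_\g(j)=\epsilon$.  If there
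are no such $v,j,\epsilon$, then $H$ is \emph{driftless}.
\end{dfn}

In \cite{abllp} the condition is tested on each component of $H$.  This is equivalent,
since a loop stays in one component.  The next lemma is our only use of the poset.

\begin{lem}\label{meaning}
If $\Drift_\g(j)=-$, then $b_j<a_j$ whenever $a\carry{\g}b$.  If $\Drift_\g(j)\neq-$,
then $a\carry{\g}b$ for some $a,b$ with $b_j>a_j$.  The same holds for the sign $+$, with
both inequalities reversed.
\end{lem}

\begin{proof}
The first assertion holds because realizations respect $\prec$.  For the second, take any
realization and add a large constant to every $z_s$ with $s\succeq\ell+j$.  The result
still respects $\prec$, and $z_{\ell+j}$ has been raised while $z_j$ has not.  For the
sign $+$, exchange $j$ and $\ell+j$.
\end{proof}

\subsection*{Reset loops}
A loop $\g$ at $v$ is a \emph{reset loop} if $a\carry{\g}b$ for all $a,b\in C_v$.
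We write $a\ll b$ if every entry of $a$ is less than every entry of $b$.

\begin{prop}\label{reset}
A driftless face subgraph $H$ contains a reset loop at each of its vertices.
\end{prop}

\begin{proof}
Let $v$ be a vertex of $H$.  All loops in this proof are loops at $v$ in $H$.  Fix
$a\in C_v$, let $t$ be its largest entry, and call a number \emph{low} if it is at most $t$.
We claim that any $b\in C_v$ with a low entry is carried by some loop to a tuple with fewer
low entries.

Let $b_j$ be the largest low entry of $b$.  As $H$ is driftless, some loop $\delta$ has
$\Drift_\delta(j)\neq-$.  By Lemma~\ref{meaning} and (R3), $b\carry{\delta}c$ for some
$c\in C_v$ with $c_j>b_j$.  If $c_j\leq t$, then $[c_j,t]$ contains no entry of $b$, so some
increasing bijection fixes the entries of $b$ and moves $c_j$ above $t$.  By (R3) we may
therefore assume $c_j>t$.  Both $b_j$ and $c_j$ have rank $v(j)$ in their tuples.  So $b$
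has exactly $v(j)$ low entries and $c$ has fewer, which proves the claim.

Starting from $a$ and applying the claim at most $k$ times, we obtain by (R2) a loop
$\alpha$ carrying $a$ to some $c\gg a$.  Any two pairs $a\ll c$ in $C_v$ are related by an
increasing bijection, so by (R3)
$$a\carry{\alpha}c\qquad\text{for all }a\ll c\text{ in }C_v.$$
The same argument with signs and inequalities reversed gives a loop $\omega$ with
$$c\carry{\omega}b\qquad\text{for all }c\gg b\text{ in }C_v.$$
Given any $a,b\in C_v$, choose $c\in C_v$ with $c\gg a$ and $c\gg b$.  Then
$a\carry{\alpha}c\carry{\omega}b$, so $\alpha\omega$ is a reset loop.
\end{proof}

\begin{example}
Let $n=3$, let $H$ have edges $(132),(213),(231),(312)$, and let $v=(12)$.  Start from
$a=(1,3)$, so that $t=3$.  The loop $\delta=(132)(213)$ gives
$$(1,3)\carry{\delta}(2,5)\carry{\delta}(4,6),$$
with two, one and no low entries in turn.  The loop $\omega=(231)(312)$ carries $(3,4)$ to
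$(1,2)$.  Hence $\delta^2\omega$ is a reset loop.
\end{example}

\section{Measure preserving functions}\label{mainsec}

We can now state the theorem.  Its proof follows two lemmas, one for each direction of
the criterion.

\begin{thm}[{\cite[Theorem~5.8]{abllp}}]\label{main}
For every $n\geq2$ the following hold.
\begin{enumerate}
\item The distributions $\bmu_n(f)$ with $f\in\AMP$ make up a union of open faces of $P_n$.
\item For a face subgraph $H$ of $G_{n-1}$, the open face $\Int(F_H)$ belongs to this union
exactly when $H$ is driftless.
\item This union is dense in $P_n$.
\end{enumerate}
\end{thm}

\begin{lem}\label{recurrence}
For $f\in\AMP$, the support $H$ of $\bmu_n(f)$ is driftless.
\end{lem}

\begin{proof}
Suppose that $v,j,\epsilon$ witness drift.  Put $g=f^{j-1}$ if $\epsilon=+$, and
$g=-f^{j-1}$ if $\epsilon=-$.  The set $A=\{x\mid\bs_k^f(x)=v\}$ has positive measure,
since an edge of $H$ starts at $v$.  As $f$ preserves measure, almost every $x$ has all the
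edges $\bs_n^f(f^i(x))$, $i\geq0$, in $H$.  If the orbit of such an $x$ visits $A$ at times
$s<t$, then $f^s(x),\dots,f^{t+k-1}(x)$ realizes a loop at $v$ in $H$, so
$g(f^s(x))<g(f^t(x))$ by Lemma~\ref{meaning}.  Thus $g$ strictly increases along the visits
to $A$.

The Poincar\'e recurrence theorem \cite[Theorem~1.4]{walters} says that, under a map
preserving a probability measure, almost every point of a measurable set returns to that
set.  Apply it to $A$ and to the countably many sets $A_r=\{y\in A\mid g(y)<r\}$ with $r$
rational.  We obtain a point $x\in A$ as above which returns to each of these sets that
contains it.  Let $t$ be its first return time to $A$, and choose a rational $r$ with
$g(x)<r<g(f^t(x))$.  Then $x$ lies in $A_r$ and never returns to it, a contradiction.
\end{proof}

\begin{lem}\label{exchange}
If a loop $\beta$ carries some tuple to itself, then $[\beta]\in\bmu_n(\AMP)$.
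\end{lem}

\begin{proof}
Let $\beta=(e_1,\dots,e_\ell)$.  It has a realization with $z_{\ell+j}=z_j$ for all
$j\in[k]$, so we may read indices modulo $\ell$.  Cut $[0,1)$ into $\ell$ equal intervals,
and label them $J_i=[y_i,y_i+1/\ell)$ in such a way that $y_i<y_{i'}$ whenever
$z_i<z_{i'}$.  Fix an irrational $\theta$, set $f(1)=1$, and define
$$f\Bigl(y_i+\frac u\ell\Bigr)=y_{i+1}+\frac{(u+\theta)\bmod 1}{\ell}\qquad(0\leq u<1).$$
This map is a bijective piecewise translation, so it preserves measure.  The coordinate $u$
never repeats along an orbit in $[0,1)$, so $f\in\AMP$.  A point $x\in J_i$ visits
$J_i,\dots,J_{i+k}$ in turn, whence $\bs_n^f(x)=\Order(z_i,\dots,z_{i+k})=e_i$.
Therefore $\bmu_n(f)=[\beta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be a face subgraph.  If $H$ drifts, then $\Int(F_H)$ is disjoint from
$\bmu_n(\AMP)$ by Lemma~\ref{recurrence}.

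Suppose $H$ is driftless, and consider the convex set $K=F_H\cap\bmu_n(\AMP)$.  Let $\beta$
be any loop in $H$, say at $v$, and let $\g$ be a reset loop at $v$ in $H$, given by
Proposition~\ref{reset}.  For $a\in C_v$ and $N\geq1$, rule (R1) provides $b\in C_v$ with
$$a\carry{\beta^N}b\carry{\g}a.$$
So $[\beta^N\g]\in K$ by (R2) and Lemma~\ref{exchange}.  These flows tend to $[\beta]$ as
$N\to\infty$.  Since $F_H$ is the convex hull of the flows $[\beta]$, the closure of $K$ is
$F_H$.  A convex set in Euclidean space has the same relative interior as its closure
\cite[Theorem~6.3]{rock}, so $\Int(F_H)\subset K$.  As $\bmu_n(\AMP)\subset P_n$ and the
open faces partition $P_n$, this proves (1) and (2).

For (3), take vertices $u,v$ and tuples $a\in C_u$, $b\in C_v$ with either $a\ll b$ or
$a\gg b$.  The sequence $a_1,\dots,a_k,b_1,\dots,b_k$ has distinct entries, so it realizes a
path from $u$ to $v$.  Thus $G$ is strongly connected, and so is a face subgraph.  Taking
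$u=v$ and using both choices, we see from Lemma~\ref{meaning} that $G$ is driftless.
By (2), $\bmu_n(\AMP)$ contains $\Int(F_G)=\Int(P_n)$, which is dense in $P_n$.
\end{proof}

\begin{cor}
Every distribution in $\bmu_n(\AMP)$ is attained by a map in $\AMP$ which is an exchange of
finitely many intervals.
\end{cor}

\begin{proof}
The maps of Lemma~\ref{exchange} are of this kind, and so are their block sums.  Hence the
proof above remains valid when $K$ is defined using only such maps.
\end{proof}

\begin{rem}
In Lemma~\ref{exchange} it matters that the realization closes up.  For $n=2$, the sequence
$2,3,4,1,0$ realizes the loop $(12)(12)(21)(21)$, which has drift $0$ and two ascents, but
the cyclic sequence $2,3,4,1$ has three ascents.  The choice of a suitable realization is
left implicit in \cite[Lemma~5.10]{abllp}.  Here the reset loop supplies it.
\end{rem}

\section{Open Questions}\label{questions}

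Proposition~\ref{reset} assembles a reset loop from at most $2(n-1)$ loops, but makes no
attempt to keep them short.  For $H=G$, the last paragraph of the proof of
Theorem~\ref{main} provides $\alpha$ and $\omega$ of length $n-1$ each.

\begin{question}
As $H$ ranges over the driftless face subgraphs of $G_{n-1}$, how long can the shortest
reset loop in $H$ be?
\end{question}

Our reset loops also depend on $n$.  The argument therefore does not address the problem,
raised in \cite[Section~8]{abllp}, of describing the whole sequences
$(\bmu_1(f),\bmu_2(f),\dots)$ with $f\in\AMP$.

\end{document}
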